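\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent\textsc{Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\newcommand{\DD}{\mathbf D}
\newcommand{\ee}{\mathbf e}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\CC}{\mathcal C}
\newcommand{\ro}{\varrho}
\newcommand{\vi}{\varphi}
\newcommand{\ze}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{\bf A linear proof of existence and uniqueness in the axisymmetric geomagnetic direction problem}
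\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The direction problem asks for harmonic vector fields outside the unit sphere that decay at infinity and point in a given direction on the sphere. Kaiser and Ramming solved its axisymmetric version: if the direction field is H\"older continuous with rotation number $\ro$, one may prescribe the exact decay order $\delta\le\ro+1$ and a symmetric set of $\ro-\delta+1$ zeroes in a meridional plane, and these data determine a solution up to a positive factor. Their proof goes through a nonlinear elliptic equation with singular coefficients.

We give a short proof that is entirely linear. The operator $\BB\mapsto\DD\times\BB|_{S^2}$ has Fredholm index $\ro$, so that decay and zeroes can be imposed by counting dimensions. The argument principle then shows that the resulting field has no further zeroes, not even on the sphere. Zeroes on the symmetry axis and multiple zeroes are included, and the extra condition on $\DD$ at the poles that was required so far is removed.

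\medskip\noindent MSC-Classification (2020): 35J25, 47A53, 86A25.
\end{abstract}

\section{Introduction}

Records of the earth's magnetic field from the distant past tell us much more about its direction than about its strength. Since the field is nearly harmonic above the ground, one would like to know which surface directions can occur and how far they determine the field (see Proctor \& Gubbins 1990). Let $E\subset\R^3$ be the exterior of the closed unit ball, $\DD$ a continuous vector field on $S^2$ without zeroes, and $\delta\ge2$ an integer. The {\em signed direction problem} is to find $\BB\in C^1(E)\cap C(\overline E)$ with
\begin{equation}\label{problem}
\left.\begin{array}{cl}
\nabla\times\BB=0,\quad\nabla\cdot\BB=0&\mbox{in }E,\\[.5ex]
|\BB(\xx)|=O(|\xx|^{-\delta})&\mbox{as }|\xx|\to\infty,\\[.5ex]
\BB=a\,\DD&\mbox{on }S^2
\end{array}\right\}
\end{equation}
for some continuous amplitude $a>0$. In the {\em unsigned} problem $a$ may be any real continuous function. The decay order $\delta$ is {\em exact} if it cannot be replaced by $\delta+1$. Magnetic fields have $\delta\ge3$, but admitting a monopole costs nothing here.

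Examples of non-uniqueness are due to Proctor \& Gubbins (1990) and Kaiser (2012), and Hulot et al.\ (1997) bounded the dimension of the solution space. Kaiser (2010) treated the planar problem by complex analysis. For axisymmetric fields he related the number of zeroes to the rotation number of $\DD$, improved the dimension bound, and proved existence for small data. The axisymmetric problem with large data was settled by Kaiser \& Ramming (2019), cited below as KR. They derive a semilinear equation for the angle of the field and solve it by means of weighted Hardy inequalities, a min-max problem with carefully tuned parameters, Schauder's fixed point theorem, and an exhaustion of $E$ by shells. Zeroes on the axis are reached afterwards by deformation. The same scheme has since been applied to the intensity problem (Kaiser 2025).

In the present paper we reverse the order of KR and begin with the unsigned problem, which is linear. In a meridional plane it is a Riemann--Hilbert problem, and our model is the classical treatment of such problems by an index formula and the argument principle (Noether 1921, Vekua 1962; see Huang et al.\ 2022 for axially monogenic functions). Vekua's theory does not apply directly, since it asks for coefficients in $L^p$ with $p>2$, whereas ours behave like the inverse distance to the axis. We avoid this singularity by doing the only estimate in Cartesian coordinates in $\R^3$, where the axis plays no special role. The index then comes from an identity between consecutive multipoles. The last step, and the one that returns us to the signed problem, is a perturbation argument that excludes zeroes on the boundary.

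No result of KR is used. We rely on textbook facts about harmonic functions and winding numbers, and on the basic properties of the Fredholm index stated in section 5.

\section{Linear formulation, results, and outline of the proof}

From now on all vector fields are axisymmetric and have no azimuthal component. Let $(\rho,\theta,\ze)$ be cylindrical coordinates. On a full meridional plane we let $\rho$ take both signs and put
$$
z=\ze+i\rho=re^{i\vi},\qquad S_R=\{r=R\},\qquad A_R=\{1<r<R\},\qquad A_\infty=\{r>1\}.
$$
As in KR, a harmonic vector field $\BB$ is represented by the function $f=B_\ze-iB_\rho$, which we simply call a {\em field}. Fields form a real vector space. They are real analytic, also across the axis, and {\em symmetric}, i.e.\ $f(\overline z)=\overline{f(z)}$. Off the axis they satisfy
\begin{equation}\label{dbar}
\pa_{\overline z}f=\frac{\im f}{2\rho}\,.
\end{equation}
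We may assume $|\DD|=1$ and represent $\DD$ by the symmetric function $d=D_\ze-iD_\rho$ on $S_1$. Let $w(f,S)$ denote the winding number of $f$ along a positively oriented circle $S$. The {\em rotation number} of $\DD$ is $\ro=-w(d,S_1)$; for a dipole it equals $2$. The boundary condition of the unsigned problem reads
\begin{equation}\label{T}
T_df:=\im(\db f)=0\qquad\mbox{on }S_1,
\end{equation}
and the amplitude is $a=\db f$.

The {\em multiplicity} of a zero of $f$ is the lowest degree present in its Taylor series. A finite list of points is {\em symmetric} if $z$ and $\overline z$ occur in it equally often. Repetitions and points on the axis are allowed. A field {\em vanishes on the list} if each listed point is a zero whose multiplicity is at least the number of its occurrences.

\begin{thm}\label{signed}
Let $\DD$ be H\"older continuous with rotation number $\ro$, let $2\le\delta\le\ro+1$, and let $z_1,\dots,z_{\ro-\delta+1}$ be a symmetric list in $A_\infty$. Then the signed problem has a solution $f$ with exact decay order $\delta$ whose zeroes in $\overline{A_\infty}$, repeated according to multiplicity, are precisely $z_1,\dots,z_{\ro-\delta+1}$.

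Every solution of the unsigned problem with decay order $\delta$ that vanishes on the list is a real multiple of $f$. In particular, the signed solution is unique up to a positive factor.
\end{thm}

\begin{thm}\label{unsigned}
Let $\DD$ be H\"older continuous with rotation number $\ro\in\mathbb Z$, and let $L^\delta$ be the space of solutions of the unsigned problem with decay order $\delta\ge2$. Then
$$
\dim L^\delta=\max\{\ro-\delta+2,\,0\},
$$
and $L^\delta$ is spanned by the signed solutions with exact decay order $\delta$.
\end{thm}

We add two comments.

1. These statements contain the main theorem of KR (theorem 2.4 there) and its companion, theorem 2.5. KR assume in addition that $D_\rho=O(|\sin\vi|)$ near the poles, which we do not need.

2. Bounded shells do not enter the proof. The result for shells that corresponds to theorem 2.3 of KR is obtained by the same method in appendix A.

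\medskip
The proof rests on two facts that point in opposite directions. First, $T_d$ has index $\ro$, so that (\ref{T}) has at least $\ro$ independent solutions vanishing at infinity. The required decay and zeroes amount to only $\ro-1$ linear conditions, and a nontrivial solution survives. Second, a nontrivial solution with decay order $\delta$ has at most $\ro-\delta+1$ zeroes in $A_\infty$, and strictly fewer if it vanishes somewhere on $S_1$. The solution just found has used up this allowance. Its amplitude therefore has no zero, and so has one sign.

Section 3 recalls the multipoles and the argument principle. Sections 4 and 5 prove the first fact and section 6 the second. The theorems are deduced in sections 7 and 8.

\section{Multipoles and interior zeroes}

Let $P_n$ be the Legendre polynomials; $P_n$ and $P_n'$ are always evaluated at $\cos\vi$. The exterior and interior multipole fields are
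\begin{equation}\label{multipoles}
\begin{array}{lll}
f_n=r^{-n-1}\big(nP_n-i\sin\vi\,P_n'\big)&\mbox{with potential }u_n=-r^{-n}P_{n-1},&n\ge1,\\[1ex]
g_n=r^{n}\big((n+1)P_n+i\sin\vi\,P_n'\big)&\mbox{with potential }r^{n+1}P_{n+1},&n\ge0.
\end{array}
\end{equation}
They have no zeroes for $r>0$, and
\begin{equation}\label{windings}
w(f_n,S_R)=-n,\qquad w(g_n,S_R)=n.
\end{equation}
Indeed, $p(\vi)=P_n(\cos\vi)$ has $2n$ zeroes per period, all simple. For $c>0$ the curve $cp-ip'$ thus misses the origin and crosses the imaginary axis $2n$ times, always counterclockwise. On $S_R$ both $g_n$ and $\overline{f_n}$ are positive multiples of such curves.

A field in $A_\infty$ that vanishes at infinity has an expansion $f=\sum_{n\ge1}c_nf_n$ with real coefficients (see, e.g., Axler et al.\ 1992). Decay order $\delta$ means $c_1=\dots=c_{\delta-2}=0$. The order is exact if, moreover, $c_{\delta-1}\ne0$. In that case the first term dominates for large $r$, so that $f$ has no zeroes there and
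\begin{equation}\label{infinity}
w(f,S_R)=1-\delta\qquad\mbox{for large }R.
\end{equation}

The next lemma is known (see Kaiser 2010, or Duan 2026 for a related index computation). We include its proof.

\begin{lem}\label{local}
Let $f\not\equiv0$ be a field in an annulus. Each zero $z_0$ of $f$ is isolated, and its multiplicity $m$ equals the winding number of $f$ along small circles about $z_0$. Moreover, $m$ is the least $j$ with $\pa_\ze^jf(z_0)\ne0$.
\end{lem}
\pf By analyticity $m$ is finite. Let $p$ be the homogeneous Taylor term of degree $m$. If $z_0$ is off the axis, the terms of degree $m-1$ in (\ref{dbar}) give $\pa_{\overline z}p=0$, whence $p=c\,(z-z_0)^m$. If $z_0$ is on the axis, expansion of the potential in zonal harmonics about $z_0$ gives $p=c\,g_m(z-z_0)$. In both cases $c\neq0$, and $p$ vanishes only at $z_0$, has winding number $m$, and satisfies $\pa_\ze^mp\ne0$. Near $z_0$ it dominates the remainder.
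\qed

Write $\nu(f,A)$ for the number of zeroes of $f$ in $A$, counted with multiplicity. If a field $f$ is continuous on $\overline{A_R}$ and has no zero on $S_1\cup S_R$, the lemma yields the {\em argument principle}
\begin{equation}\label{argument}
\nu(f,A_R)=w(f,S_R)-w(f,S_1).
\end{equation}

\section{A H\"older estimate}

Let $\alpha\le1$ be a H\"older exponent of $\DD$ and fix $0<\beta<\alpha$. We denote the norm of $C^\beta(S_1)$ by $\|\cdot\|$ and the maximum norm on $S_1$ by $\|\cdot\|_\infty$. Three real Banach spaces will be used, all of them closures with respect to $\|\cdot\|$:
$$
\CC=\overline{\spn}\{e^{ik\vi}:k\in\mathbb Z\},\qquad
X=\overline{\spn}\{f_n|_{S_1}:n\ge1\},\qquad
Y=\overline{\spn}\{\sin k\vi:k\ge1\}.
$$
All spans are real. We have $X\subset\CC$ and $Y=\im\CC$, and $\CC$ is closed under products and conjugation. It contains every symmetric $C^\alpha$ function, because the Fej\'er means of such a function are bounded in $C^\alpha$ and converge uniformly, hence in $C^\beta$. In particular $d\in\CC$, and $T_d:X\to Y$ is bounded.

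The maximum principle, applied to the Cartesian components, shows that each element of $X$ is the boundary value of a unique field that is continuous on $\overline{A_\infty}$ and vanishes at infinity. We identify the two.

The following estimate is a variant of Privalov's theorem on conjugate functions. It is proved by the familiar device of bounding gradients near the boundary (cf.\ Stein 1970, chapter V).

\begin{prop}\label{estimate}
For each $d\in\CC$ with $|d|=1$ there is a constant $C$ such that
\begin{equation}\label{apriori}
\|f\|\le C\big(\|T_df\|+\|f\|_\infty\big)\qquad\mbox{for all }f\in X.
\end{equation}
\end{prop}
\pf By density we may assume that $f$ is a finite sum of multipoles. Let $\BB$ and $\DD$ be the vector fields in $\R^3$ that belong to $f$ and $d$, and put $N=\|T_df\|+\|f\|_\infty$.

If $q\in Y$, then $q\,\ee_\rho$ and $q\,\ee_\theta$ have $C^\beta$ norm at most $C\|q\|$ on $S^2$. This is clear along meridians. Between two points at distance $s$ on a parallel, the unit vectors change by $s/\sin\vi\le C(s/\sin\vi)^\beta$, and this is compensated by $|q|\le C\|q\|\sin^\beta\vi$. Hence $\DD\in C^\beta(S^2)$, and $\DD\times\BB=\pm(T_df)\,\ee_\theta$ has $C^\beta$ norm at most $CN$.

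Fix $\xx_0\in S^2$, put $\ee=\DD(\xx_0)$, and let $\vv=\ee\times\BB$. The components of $\vv$ are harmonic in $E$ and vanish at infinity. On $S^2$ we have $\vv=\DD\times\BB+(\ee-\DD)\times\BB$, and therefore
$$
|\vv(\xx_0)|\le N,\qquad|\vv(\yy)-\vv(\xx_0)|\le CN|\yy-\xx_0|^\beta\quad\mbox{for }\yy\in S^2.
$$
The exterior Poisson formula can be written as
$$
\vv(\xx)=\frac{\vv(\xx_0)}{|\xx|}+\frac1{4\pi}\int_{S^2}\frac{|\xx|^2-1}{|\xx-\yy|^3}\,\big(\vv(\yy)-\vv(\xx_0)\big)\,{\rm d}S(\yy).
$$
At $\xx=(1+t)\xx_0$ with $0<t\le2$, the gradient of the kernel is at most $C|\xx-\yy|^{-3}$, and $|\xx-\yy|^2\ge t^2+|\yy-\xx_0|^2$. Thus
$$
|\nabla\vv(\xx)|\le CN+CN\int_0^2\frac{s^{1+\beta}\,{\rm d}s}{(t^2+s^2)^{3/2}}\le CNt^{\beta-1}.
$$
Now take Cartesian coordinates with $\ee$ as third basis vector, so that $\vv=(-B_2,B_1,0)$. Since $\BB$ is free of curl and divergence,
$$
\pa_1B_3=\pa_3B_1,\qquad\pa_2B_3=\pa_3B_2,\qquad\pa_3B_3=-\pa_1B_1-\pa_2B_2 .
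$$
So $|\nabla\BB|\le C|\nabla\vv|$ pointwise. As $\xx_0$ was arbitrary, we obtain
$$
|\nabla\BB(\xx)|\le CN(|\xx|-1)^{\beta-1}\qquad\mbox{for }1<|\xx|\le3.
$$
Join two points of $S^2$ at distance $h$ by going radially out to radius $1+h$, along a great circle, and radially back. Integration along this path shows that the values of $\BB$ at the two points differ by at most $CNh^\beta$.
\qed

\section{The index of the boundary operator}

A bounded operator $T$ between Banach spaces is called {\em semi-Fredholm} here if its kernel has finite dimension and its range is closed. Its index is
$\ind T=\dim\ker T-\operatorname{codim}\operatorname{ran}T\in\mathbb Z\cup\{-\infty\}$.
We use the following standard facts (see H\"ormander 1985, section 19.1).

\smallskip
(F1) If $\|x\|\le C(\|Tx\|+\|Kx\|)$ for all $x$, with $K$ compact, then $T$ is semi-Fredholm.

(F2) Compact perturbations and products of semi-Fredholm operators are semi-Fredholm. The index is unchanged by compact perturbations, additive under products, and constant along norm-continuous paths of semi-Fredholm operators.

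\smallskip
The embedding $C^\beta(S_1)\subset C(S_1)$ is compact. By (\ref{apriori}) and (F1), $T_d$ is therefore semi-Fredholm for every $d\in\CC$ with $|d|=1$. As for Toeplitz operators, we compute the index by reduction to a shift. Multiplication by $z$ does not preserve fields, but it does so after a compact correction: a field $f$ with potential $u$ satisfies
\begin{equation}\label{polar}
zf=r\,\pa_ru-i\,\pa_\vi u,
\end{equation}
and inserting $u=u_n$ from (\ref{multipoles}) gives
\begin{equation}\label{shift}
zf_n+u_n=f_{n-1}\qquad(n\ge1,\ f_0:=0).
\end{equation}

\begin{prop}\label{index}
If $\DD$ has rotation number $\ro$, then $T_d:X\to Y$ has index $\ro$.
\end{prop}
\pf For a finite sum $f=\sum c_nf_n$ let $u=\sum c_nu_n$ and $Uf=u|_{S_1}$. By (\ref{polar}), $|\pa_\vi u|$ and $|\pa_ru|$ are at most $\|f\|_\infty$ on $S_1$. The means of $u$ and $-\pa_ru$ over $S^2$ agree, since this holds for each $u_n$. Hence $\|Uf\|_{C^1}\le C\|f\|_\infty$, and $U$ extends to a compact operator $X\to\CC$. By the maximum principle, $Uf$ is for every $f\in X$ the boundary value of the potential of $f$ that vanishes at infinity.

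Consider first $d=z^{-k}$ with $k\in\mathbb Z$, that is, the operators $T_kf:=\im(z^kf)$. By (\ref{polar}) we have $T_1f=-\pa_\vi Uf$. The functions $T_1f_n=-\sin\vi\,P_{n-1}'$ span all sine polynomials, and the range of $T_1$ is closed, so $T_1$ is onto. If $T_1f=0$, the potential of $f$ is constant on $S^2$ and hence a multiple of $1/r$. Thus $\ker T_1=\R f_1$ and $\ind T_1=1$.

By (\ref{shift}), $Zf:=zf+Uf$ defines a bounded operator $Z:X\to X$ with $Zf_n=f_{n-1}$. It is semi-Fredholm by (F1), because $\|f\|\le C\|zf\|\le C(\|Zf\|+\|Uf\|)$. Its range is closed and contains all $f_n$, so $Z$ is onto. Since $Zf_1=0$ and $\im Zf=T_1f$, its kernel is $\R f_1$. Thus $\ind Z=1$. Now
$$
T_kZf=T_{k+1}f+\im(z^kUf),
$$
and the last term is compact in $f$. By (F2), $\ind T_{k+1}=\ind T_k+1$, so $\ind T_k=k$ for all $k\in\mathbb Z$.

In general $z^\ro d$ is symmetric with winding number zero. Hence $d=\pm z^{-\ro}e^{i\psi}$ with a real, odd, periodic $C^\alpha$ function $\psi$. The continuous path $s\mapsto z^{-\ro}e^{is\psi}$ in $\CC$, $0\le s\le1$, yields a path of semi-Fredholm operators from $T_\ro$ to $\pm T_d$, and (F2) completes the proof.
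\qed

\section{Zeroes on the boundary}

The argument principle (\ref{argument}) is not available if $f$ vanishes somewhere on $S_1$. KR indicate in their section 11 and appendix F that such zeroes should count with weight $1/2$. We need only know that they count for something, and this can be shown without studying $f$ near them. We perturb $f$ by a field supplied by the following lemma, in which no condition is imposed at infinity.

\begin{lem}\label{test}
Let $M\subset[0,\pi]$ be finite, $\sigma:M\to\R$, and $\mu\in Y$. There is a field $G$ in $A_\infty$, continuous on $\overline{A_\infty}$, whose boundary values satisfy
$$
\im(\db G)=\mu\quad\mbox{for all }\vi,\qquad\re(\db G)=\sigma\quad\mbox{for }\vi\in M.
$$
\end{lem}
\pf Define the bounded operator
$$
\Phi:\CC\to Y\times\R^M,\qquad\Phi G=\big(\im(\db G),\ \re(\db G)|_M\big).
$$
It is onto, since $\Phi\big(d(\lambda+i\mu)\big)=(\mu,\lambda|_M)$ for every cosine polynomial $\lambda$. Let $V=X+\spn\{g_n:n\ge0\}$. All elements of $V$ are fields of the required kind, so it suffices to show $\Phi(V)=Y\times\R^M$.

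On $S_1$ we have $g_0=1$ and $f_n+g_n=(2n+1)P_n$. So $V$ contains all $P_n$ and all $i\sin\vi\,P_n'$, and is dense in $\CC$. Hence $\Phi(V)$ is dense. On the other hand, $\Phi|_X$ differs from $(T_d,0)$ by an operator of finite rank. By proposition \ref{index} and (F2), $\Phi(X)$ is closed and of finite codimension. Every subspace containing it is then closed, in particular $\Phi(V)$.
\qed

\begin{prop}\label{count}
Let $f$ be a field in $A_R$, continuous on $\overline{A_R}$, with $\im(\db f)=0$ on $S_1$ and without zeroes on $S_R$. Then
$$
\nu(f,A_R)\le\ro+w(f,S_R),
$$
with equality if and only if $f$ has no zero on $S_1$.
\end{prop}
\pf The amplitude $a=\db f$ is a real, even, continuous function of $\vi$. If it has no zero, then $w(f,S_1)=-\ro$, and (\ref{argument}) gives equality.

Suppose that $a(\vi_0)=0$ with $\vi_0\in[0,\pi]$, and let $M=\{0,\vi_0,\pi\}$. Choose signs $\sigma:M\to\{\pm1\}$, {\em not all equal}, such that $\sigma=\operatorname{sign}a$ at the points of $M$ where $a\neq0$. This is possible because $\sigma(\vi_0)$ is free. The set $M$ divides $[0,\pi]$ into one or two open intervals. Choose $\mu\in Y$ that vanishes on $M$ and has, throughout each of these intervals, the strict sign given by $\sigma$ at its left endpoint. One of the functions $\pm\sin\vi\,(\cos\vi-\cos\vi_0)^j$, $j=0,1,2$, will do. Take $G$ from lemma \ref{test}, put $f_\varepsilon=f+\varepsilon G$ with $\varepsilon>0$, and consider on $S_1$ the curve
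$$
\gamma=\db f_\varepsilon=a+\varepsilon\re(\db G)+i\varepsilon\mu .
$$
At the points of $M$ it is real and nonzero, with sign $\sigma$. On each interval it either starts from the positive real axis and stays in the open upper half-plane, or starts from the negative real axis and stays in the open lower half-plane. So $\gamma$ has no zero. Over each interval its argument increases by $\pi$ if the signs at the endpoints differ, and by $0$ otherwise. The increase over $[0,\pi]$ is therefore at least $\pi$, and by symmetry the same holds over $[-\pi,0]$. Hence
$$
w(f_\varepsilon,S_1)=w(\gamma,S_1)-\ro\ge1-\ro\qquad\mbox{for every }\varepsilon>0.
$$

Now take finitely many zeroes of $f$ in $A_R$, of total multiplicity $m\geq0$, and surround them by small disjoint circles. For small $\varepsilon$, the winding numbers of $f_\varepsilon$ along these circles and along $S_R$ equal those of $f$. Lemma \ref{local} and (\ref{argument}), applied to the field $f_\varepsilon$, give
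$$
m\le\nu(f_\varepsilon,A_R)=w(f,S_R)-w(f_\varepsilon,S_1)\le w(f,S_R)+\ro-1 .
$$
The same bound then holds for $\nu(f,A_R)$.
\qed

Together with (\ref{infinity}) the proposition shows that a nontrivial solution $f$ of the unsigned problem with exact decay order $\tilde\delta$ satisfies
\begin{equation}\label{main}
\nu(f,A_\infty)+\tilde\delta\le\ro+1,\quad\mbox{with equality if and only if $f$ has no zero on }S_1 .
\end{equation}
Here $f$ is only assumed to be continuous up to the boundary; it need not belong to $X$.

\section{Solution of the signed direction problem}

We prove theorem \ref{signed}. By proposition \ref{index} the kernel of $T_d$ in $X$ has dimension at least $\ro$. On this kernel we impose real linear conditions of two kinds.

(i) The coefficients $c_1,\dots,c_{\delta-2}$ vanish. These are $\delta-2$ conditions.

(ii) If $z_0$ occurs $m$ times in the list and $\im z_0\ge0$, then $\pa_\ze^jf(z_0)=0$ for $0\le j<m$. On the axis, where $f$ is real, these are $m$ real conditions. Off the axis they are $2m$ real conditions, and by symmetry they hold at $\overline{z_0}$ as well. In all there are $\ro-\delta+1$ of them.

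Since the total is $\ro-1$, some $f\not\equiv0$ in the kernel satisfies all conditions. It solves the unsigned problem with decay order $\delta$, and by lemma \ref{local} it vanishes on the list.

Let $f\not\equiv0$ be any unsigned solution with these two properties, and let $\tilde\delta$ be its exact decay order. Then $\tilde\delta\ge\delta$ and $\nu(f,A_\infty)\ge\ro-\delta+1$. By (\ref{main}) both inequalities are equalities, and $f$ has no zero on $S_1$. So the decay order $\delta$ is exact, the zeroes are precisely the listed ones, and the amplitude has constant sign. Either $f$ or $-f$ solves the signed problem.

Finally, two linearly independent solutions of this kind would have a nontrivial combination with $c_{\delta-1}=0$. This combination would vanish on the list and have exact decay order greater than $\delta$, which we have just excluded.
\qed

\section{Solution of the unsigned direction problem}

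We prove theorem \ref{unsigned}. By (\ref{main}) a nontrivial unsigned solution has exact decay order at most $\ro+1$. Hence $L^\delta=\{0\}$ for $\delta>\ro+1$.

Let $\delta\le\ro+1$. For the same reason the map $f\mapsto(c_{\delta-1},\dots,c_\ro)$ is injective on $L^\delta$, so that $\dim L^\delta\le\ro-\delta+2$. Imposing the $\delta-2$ conditions (i) on the kernel of $T_d$ gives the opposite inequality.

For the last assertion we argue as in section 11 of KR. Theorem \ref{signed} provides a signed solution $f^*$ with exact decay order $\delta$. If $f\in L^\delta$ and $\lambda$ is large, then $f+\lambda f^*$ is again such a solution, and $f=(f+\lambda f^*)-\lambda f^*$.
\qed

\appendix
\section{The direction problem in spherical shells}

Nothing above depends on this appendix. Let $\widehat\DD$ be a second H\"older continuous unit direction field, given on $S_R$, with rotation number $\widehat\ro$. We take $\alpha$ to be a common exponent for $\DD$ and $\widehat\DD$.

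\begin{thm}
Let $\ro\ge\widehat\ro$ and let $z_1,\dots,z_{\ro-\widehat\ro}$ be a symmetric list in $A_R$. Up to a real factor there is exactly one field $f\not\equiv0$ in $A_R$ that is continuous on $\overline{A_R}$, parallel to $\DD$ on $S_1$ and to $\widehat\DD$ on $S_R$, and vanishes on the list. It has no further zeroes in $\overline{A_R}$.

If $D_\ze$ and $\widehat D_\ze$ are positive at $\vi=0$, then $f$ or $-f$ has positive amplitude on both circles if and only if an even number of the $z_n$ lie in the real interval $(1,R)$.
\end{thm}

The parity condition is automatic when no $z_n$ lies on the axis. Otherwise it is necessary, and should be understood in theorem 2.3 of KR.

\medskip
\pf Let $\widehat X$ be the closed span of the $g_n$ in $C^\beta(S_R)$. Its elements are fields in the disc $r<R$. Let $\widehat T$ be the operator (\ref{T}) on $\widehat X$, formed with $\widehat\DD$ on $S_R$. The proof of proposition \ref{estimate} applies to it, with the Poisson kernel of the ball in place of the exterior one.

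In the proof of proposition \ref{index} we now take the potential that vanishes at the origin, i.e.\ has mean zero on the sphere. By (\ref{polar}), the identity (\ref{shift}) becomes $zg_n+r^{n+1}P_{n+1}=g_{n+1}$. The operator $T_1$ is again onto, and it is injective because a potential that is constant on the sphere now vanishes. Hence $Z$ is injective. Its range is the closed span of $g_1,g_2,\dots$, which is the hyperplane $\{g(0)=0\}$. So $\ind T_1=0$ and $\ind Z=-1$, and the same recursion and homotopy give $\ind\widehat T=1-\widehat\ro$.

For $(g^e,g^i)\in X\times\widehat X$, apply the two boundary operators to $g^e+g^i$. By interior estimates the resulting operator differs from $T_d\oplus\widehat T$ by a compact one, so its index is $\ro-\widehat\ro+1$. By Liouville's theorem $g^e+g^i\equiv0$ only if both terms vanish. The $\ro-\widehat\ro$ conditions (ii) therefore leave a nontrivial solution.

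Let $f$ be any nontrivial solution and choose $R'\in(1,R)$ with no zero on $S_{R'}$. Proposition \ref{count} gives $\nu(f,A_{R'})\le\ro+w(f,S_{R'})$. Lemma \ref{test} holds on $S_R$ with $V=\widehat X+\spn\{f_n\}$, by the same proof. If $f$ has a zero on $S_R$, the perturbation in proposition \ref{count}, with $\mu$ replaced by $-\mu$, yields $w(f_\varepsilon,S_R)\le-\widehat\ro-1$. Hence $\nu(f,\{R'<r<R\})\le-\widehat\ro-w(f,S_{R'})$, strictly so in the presence of a zero on $S_R$. Adding, we find $\nu(f,A_R)\le\ro-\widehat\ro$, with equality only if $f$ has no zero on $S_1\cup S_R$.

A nontrivial solution that vanishes on the list thus has no further zeroes in $\overline{A_R}$. Two independent ones would have a nontrivial combination vanishing at $z=1$, which is impossible. Finally, $f$ is real on $[1,R]$, and by lemma \ref{local} it changes sign there precisely at the zeroes of odd multiplicity.
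\qed

\section*{References}

Axler, S., Bourdon, P., Ramey, W., {\it Harmonic Function Theory}. Springer, New York 1992.\\[1ex]
Duan, X., {\it Critical points of line restrictions of signed point-charge potentials}. arXiv:2608.28376 (2026).\\[1ex]
H\"ormander, L., {\it The Analysis of Linear Partial Differential Operators III}. Springer, Berlin 1985.\\[1ex]
Huang, Q., He, F., Ku, M., {\it Riemann-Hilbert problems for axially symmetric monogenic functions in $\R^{n+1}$}. arXiv:2208.11999 (2022).\\[1ex]
Hulot, G., Khokhlov, A., Le Mou\"el, J.\,L., {\it Uniqueness of mainly dipolar magnetic fields recovered from directional data}. Geophys.\ J.\ Int.\ {\bf 129}, 347--354 (1997).\\[1ex]
Kaiser, R., {\it The geomagnetic direction problem: the two-dimensional and the three-dimensional axisymmetric cases}. SIAM J.\ Math.\ Anal.\ {\bf 42}, 701--728 (2010).\\[1ex]
Kaiser, R., {\it Uniqueness and non-uniqueness in the non-axisymmetric direction problem}. Q.\ Jl.\ Mech.\ Appl.\ Math.\ {\bf 65}, 347--360 (2012).\\[1ex]
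Kaiser, R., {\it Geophysical intensity problems: the axisymmetric case}. arXiv:2512.05010 (2025).\\[1ex]
Kaiser, R., Ramming, T., {\it Axisymmetric solutions in the geomagnetic direction problem}. arXiv:1909.11526 (2019).\\[1ex]
Noether, F., {\it \"Uber eine Klasse singul\"arer Integralgleichungen}. Math.\ Ann.\ {\bf 82}, 42--63 (1921).\\[1ex]
Proctor, M.\,R.\,E., Gubbins, D., {\it Analysis of geomagnetic directional data}. Geophys.\ J.\ Int.\ {\bf 100}, 69--77 (1990).\\[1ex]
Stein, E.\,M., {\it Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, Princeton 1970.\\[1ex]
Vekua, I.\,N., {\it Generalized Analytic Functions}. Pergamon Press, Oxford 1962.

\end{document}
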